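\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{Set-up}
\numberwithin{equation}{section}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}

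\title[Primitive maps as direct factors]{Primitive maps are the direct factors of rational self-maps of non-uniruled varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a dominant rational self-map with a Zariski dense orbit of a non-uniruled complex projective variety is, up to a finite cover and an iterate, the direct product of an affine map of an abelian variety and of primitive maps of irreducible Calabi--Yau or symplectic type. The factors are unique, and the invariant fibrations, foliations and distributions are the obvious ones. Nothing is assumed about dynamical degrees. As applications, we characterize the birational automorphisms of Calabi--Yau varieties with a dense orbit by their action on the N\'eron--Severi group, and we determine all primitive birational automorphisms of Calabi--Yau manifolds of Wehler type.
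\end{abstract}

\maketitle

\section{Introduction}

All varieties in this note are projective and defined over $\C$.

Primitive birational automorphisms, introduced by D.-Q. Zhang \cite{Zh09}, play the role of irreducible representations in birational geometry. Oguiso \cite{Og16} stressed this analogy and constructed primitive birational automorphisms of abelian varieties, rational varieties and Calabi--Yau manifolds in every dimension $\ge 2$. Our purpose is to answer, for all varieties which are not uniruled, the first of the two questions that the analogy raises, and to apply the answer to the second.

\begin{question}\label{ques1}
\begin{enumerate}
\item Every rational self-map is a tower of fibrations which is primitive at each stage. Is it a \emph{direct product} of primitive maps? That is, does complete reducibility hold?
\item Can one recognize primitivity, or the existence of a Zariski dense orbit, from the action on the N\'eron--Severi group?
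\end{enumerate}
\end{question}

\begin{definition}\label{def1}
A \emph{system} $(X,f)$ consists of a normal variety $X$ and a dominant rational map $f : X \dashrightarrow X$, not necessarily birational.
\begin{enumerate}
\item A \emph{fibration} is a dominant rational map $\pi : X \dashrightarrow B$ with irreducible general fibers. It is \emph{invariant} if $\pi \circ f = f_B \circ \pi$ for some rational map $f_B$. The system is \emph{primitive} if it has no invariant fibration with $0 < \dim B < \dim X$.
\item A \emph{distribution} is a saturated subsheaf $\sD \subset T_X$. It is \emph{invariant} if $df(\sD_x) = \sD_{f(x)}$ for general $x$. For instance, the tangent distribution of an invariant fibration is invariant.
\item The system is \emph{dense} if every $f$-invariant rational function is constant. By \cite[Th\'eor\`eme 4.1]{AC08}, this is equivalent to the existence of a Zariski dense orbit.
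\item A \emph{cover} of $(X,f)$ is a system $(X',f')$ with a generically finite dominant rational map $\rho : X' \dashrightarrow X$ such that $\rho \circ f' = f^m \circ \rho$ for some $m \ge 1$. A system is \emph{totally primitive} if all its covers are primitive.
\end{enumerate}
\end{definition}

Let us recall the closest earlier results. Nakayama and Zhang \cite{NZ09} split the nearly \'etale rational self-maps of minimal varieties of Kodaira dimension zero into an abelian part and a weak Calabi--Yau part. The latter need not be primitive. Lo Bianco \cite{LB19} proved that a birational automorphism of a hyperk\"ahler manifold is primitive if its first dynamical degree exceeds $1$. For Calabi--Yau varieties, Oguiso's criteria \cite{Og18}, \cite[Theorem 1.6]{Og26} require the characteristic polynomial on $N^1$ to be irreducible up to one linear factor; see \cite{KP24} for a variant. Invariant foliations of birational maps of surfaces were classified by Cantat and Favre \cite{CF03}.

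We call a normal variety \emph{$K$-trivial} if it has canonical singularities and its canonical divisor is $\Q$-linearly trivial. Here is our main theorem.

\begin{theorem}\label{main1}
Let $(M,f)$ be a dense system such that $M$ is not uniruled. Then $(M,f)$ has a cover of the form
$$(X,g) = (A,g_0) \times (Y_1,g_1) \times \dots \times (Y_k,g_k)$$
with the following properties.
\begin{enumerate}
\item $A$ is an abelian variety and $g_0$ is an affine map. Each $Y_i$ is $K$-trivial of dimension $\ge 2$, and has a quasi-\'etale cover which is an irreducible Calabi--Yau or irreducible symplectic variety.
\item Each $(Y_i,g_i)$ is totally primitive. More strongly, no cover of $(Y_i,g_i)$ has an invariant distribution other than $0$ and the tangent sheaf.
\item For $m \ge 1$, the $g^m$-invariant distributions on $X$ are exactly the sheaves
$$(V \otimes \sO_X) \oplus \bigoplus_{i \in I} {\rm pr}_i^*T_{Y_i},$$
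where $I \subset \{1, \dots, k\}$ and $V \subset \Lie A$ is stable under the differential of $g_0^m$.
\end{enumerate}
The factors of a cover with these properties are unique up to order and up to passing to common covers.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item If $(M,f)$ is not dense, the theorem applies to an iterate of $f$ on each component of the closure of a very general orbit.
\item The passage to a cover is necessary. The primitive automorphisms of hyperk\"ahler manifolds and of even dimensional Calabi--Yau manifolds in \cite[Sections 5, 7]{Og16} are covered by products of K3 surfaces, and those in \cite[Section 4]{Og16} by abelian varieties. By Theorem \ref{main1}, a primitive map of a non-uniruled variety can fail to be totally primitive only because it is covered by a product or by an abelian variety.
\item Complete reducibility fails on uniruled varieties. The map $(x,y) \mapsto (x+1,xy)$ of $\BP^2$ is dense and imprimitive. Its degrees grow linearly, so it is covered neither by a product of curves nor by an abelian surface.
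\end{enumerate}
\end{remark}

We turn to Question \ref{ques1} (2). A \emph{minimal Calabi--Yau variety} is a $\Q$-factorial terminal $K$-trivial variety of irregularity zero. Calabi--Yau manifolds and hyperk\"ahler manifolds are understood in the strict sense of \cite{Og16}; in particular they are simply connected.

\begin{theorem}\label{main2}
Let $M$ be a minimal Calabi--Yau variety and $f \in \Bir(M)$.
\begin{enumerate}
\item $f$ has a Zariski dense orbit if and only if $f^*$ fixes no nonzero class of $N^1(M)_{\Q}$ in the closed movable cone.
\item $f$ has no periodic hypersurface if and only if $f^*$ fixes no nonzero pseudo-effective class of $N^1(M)_{\Q}$.
\item If $M$ is a Calabi--Yau manifold or a hyperk\"ahler manifold and the conditions in {\rm (2)} hold, then every iterate of $f$ is primitive and has no invariant distribution other than $0$ and $T_M$. This is the case whenever $1$ is not an eigenvalue of $f^*|N^1(M)$.
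\end{enumerate}
\end{theorem}

A Calabi--Yau manifold \emph{of Wehler type} is a general hypersurface $M \subset (\BP^1)^{n+1}$ of multidegree $(2, \dots, 2)$, where $n \ge 3$. By \cite{CO15}, $\Bir(M)$ is the free product of the groups generated by the covering involutions $\iota_1, \dots, \iota_{n+1}$ of the projections to $(\BP^1)^n$. Primitive elements were found in \cite[Theorem 8.1]{Og16} for odd $n$ and in \cite[Theorem 1.9]{Og26} for all $n$. We find all of them.

\begin{theorem}\label{main3}
For $M$ of Wehler type and $f \in \Bir(M)$, the following are equivalent:
\begin{enumerate}
\item $f$ is primitive;
\item $f$ has a Zariski dense orbit;
\item every $\iota_k$ occurs in a cyclically reduced word conjugate to $f$.
\end{enumerate}
\end{theorem}

We first contract the invariant divisors of a minimal model (Section 3). On the resulting model, an invariant fibration has trivial canonical class, so it is compatible with the Beauville--Bogomolov decomposition (Section 4). For a general distribution, the canonical class is a priori only pseudo-effective, and it need not be nef. The main point is to show that such an invariant class vanishes (Proposition \ref{prop52}). For this we use the $\BP^1$-bundle over the square of the variety which OpenAI introduced to prove nonvanishing \cite{OA26a}; see \cite{OA26b} for nef classes. The jet estimates which that method needs come here from primitivity.

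Two of the results we quote, Theorems \ref{thm21} and \ref{thm25}, are from preprints of 2026. The product decomposition with totally primitive factors and Theorem \ref{main3} use only the first of them. We do not treat the existence of primitive \emph{biregular} automorphisms in odd dimensions, asked in \cite[Question 1.9]{Og16}. Theorem \ref{main3} also suggests the following question, which we leave open.

\begin{question}
Let $M$ be a Calabi--Yau manifold such that no finite index subgroup of $\Bir(M)$ preserves a nontrivial fibration. Does $\Bir(M)$ contain a primitive element?
\end{question}

\section{Minimal models, holonomy and jets.}

This section collects the known results that we use. For a distribution $\sD$, we denote by $K_{\sD}$ the Weil divisor class of $\det \sD^*$. A divisor is \emph{$\Q$-effective} if it is $\Q$-linearly equivalent to an effective $\Q$-divisor.

\subsection{Minimal models and positivity}

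\begin{theorem}[{\cite{OA26a}, \cite[Theorem 1.1]{HJL26}}]\label{thm21}
A klt pair $(X,\Delta)$ with $K_X+\Delta$ pseudo-effective has a good minimal model.
\end{theorem}

If $X$ is $\Q$-factorial, the minimal model program with scaling of an ample divisor then terminates \cite{Bi12}. Together with \cite{BDPP13}, this shows that a non-uniruled variety has $\kappa \ge 0$, and that it is birational to a $\Q$-factorial terminal $K$-trivial variety if $\kappa = 0$.

\begin{theorem}[{\cite[Theorem A]{NZ09}}]\label{thm22}
A dominant rational self-map of a variety with $\kappa > 0$ acts with finite order on the base of the Iitaka fibration. In particular it is not dense.
\end{theorem}

\begin{theorem}\label{thm23}
Let $X$ be a smooth variety.
\begin{enumerate}
\item {\rm (\cite[Theorem 1.1]{Ka85})} Let $X \to B$ be a surjective morphism with connected fibers onto a smooth variety. If the geometric generic fiber has a good minimal model, then $K_{X/B}$ is $\Q$-effective.
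\item {\rm (\cite{CP19})} If $K_X$ is pseudo-effective, then so is $K_{\sD}$ for every distribution $\sD$.
\end{enumerate}
\end{theorem}

\subsection{The Beauville--Bogomolov decomposition}

A \emph{quasi-\'etale cover} is a finite surjective morphism of normal varieties which is \'etale in codimension one. A $K$-trivial variety of dimension $\ge 2$ is \emph{irreducible Calabi--Yau} (resp. \emph{irreducible symplectic}) if on each of its quasi-\'etale covers the algebra of reflexive forms is generated by a volume form (resp. by a symplectic form). In both cases we call it an \emph{irreducible factor}. Irreducible factors have irregularity zero. Their quasi-\'etale covers and small $\Q$-factorializations are again irreducible factors.

\begin{theorem}[\cite{Dr18}, \cite{GGK19}, \cite{HP19}]\label{thm24}
\begin{enumerate}
\item Every $K$-trivial variety has a quasi-\'etale cover $A \times Y_1 \times \dots \times Y_k$, where $A$ is an abelian variety and the $Y_i$ are irreducible factors.
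\item Let $X'$ be a quasi-\'etale cover of such a product and $T_{X'} = \sE_0 \oplus \sE_1 \oplus \dots \oplus \sE_k$ the induced decomposition, where $\sE_0 = \Lie A \otimes \sO_{X'}$. Then $\sE_1, \dots, \sE_k$ are stable of slope zero, of rank $\ge 2$, and pairwise non-isomorphic. Hence $H^0(T_{X'}) = \Lie A$, and every distribution $\sD$ on $X'$ with $K_{\sD} \sim_{\Q} 0$ has the form $(V \otimes \sO_{X'}) \oplus \bigoplus_{i \in I} \sE_i$ with $V \subset \Lie A$ and $I \subset \{1,\dots,k\}$.
\end{enumerate}
\end{theorem}

Part (2) expresses that the identity component of the holonomy group is a product of groups ${\rm SU}$ and ${\rm Sp}$, one for each $\sE_i$ with $i \ge 1$, each acting by its standard representation \cite{GGK19}.

We also recall that ${\rm Cl}(X_1 \times X_2) = {\rm Cl}(X_1) \oplus {\rm Cl}(X_2)$ if a resolution of $X_1$ has irregularity zero. If a class on the product is $\Q$-effective or pseudo-effective, then so are its two components, as one sees on very general slices.

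\subsection{Jets on a projective bundle}

\begin{setup}\label{set21}
Let $Y$ be a normal variety, $S$ a Cartier divisor, $L$ a $\Q$-Cartier $\Q$-divisor and $q$ a positive integer. Superscripts $(1)$, $(2)$ denote pullback by the two projections of $Y \times Y$. Put
$$p : Z = \BP\bigl(\sO(S^{(1)}) \oplus \sO(S^{(2)})\bigr) \to Y \times Y, \qquad P = p^*(L^{(1)} + L^{(2)}) + q\xi,$$
where $\xi$ is the class of $\sO_Z(1)$. Whenever $kL$ is Cartier,
\begin{equation}\label{eq21}
H^0(Z,kP) = \bigoplus_{j=0}^{kq} H^0(Y,kL+jS) \otimes H^0(Y,kL+(kq-j)S).
\end{equation}
\end{setup}

The next theorem is the case $l = (n+2)k$ of \cite[Theorem 4.3]{HJL26}, which refines an argument of \cite{OA26a}.

\begin{theorem}\label{thm25}
In Set-up \ref{set21}, let $Y$ be smooth of dimension $n \ge 2$. Suppose that, for some $k > 0$ with $kL$ Cartier, $|kP|$ generates $(n+2)k$-jets at a general point of $Z$. Then for every $x \in Y$ there is an effective $\Q$-divisor $D \sim_{\Q} 2L + qS + K_Y$ with $\mult_x D \ge 1$.
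\end{theorem}

\section{Invariant divisors and clean models.}

The main results of this section are Propositions \ref{prop31} and \ref{prop32}.

A cover of a dense system is dense. Indeed, if $u$ is invariant under $f'$, then the coefficients of its minimal polynomial over $\C(X)$ are invariant under $f^m$. If $v$ is invariant under $f^m$, then the symmetric functions of $v, f^*v, \dots, (f^{m-1})^*v$ are invariant under $f$. A cover of a non-uniruled variety is not uniruled. So Theorems \ref{thm21} and \ref{thm22} give:
\begin{equation}\label{eq31}
\text{\emph{every cover of a dense non-uniruled system has Kodaira dimension zero.}}
\end{equation}

We say that $f : X \dashrightarrow X$ is \emph{\'etale in codimension one} if it is defined and \'etale outside a closed subset of codimension $\ge 2$. Such a map sends each prime divisor onto a prime divisor. Its pullback on Weil divisors satisfies $(f^m)^* = (f^*)^m$, and $f^*K_{\sD} \sim K_{\sD}$ for every invariant distribution $\sD$.

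\begin{lemma}\label{lem31}
A dominant rational self-map $f$ of a terminal $K$-trivial variety $X$ is \'etale in codimension one.
\end{lemma}

\begin{proof}
Let $\omega$ generate $\sO_X(mK_X)$. Then $f^*\omega$ is a nonzero multiple of $\omega$. Let $D \subset X$ be a prime divisor and write $\ord_D \circ f^* = e \cdot \ord_E$, where $E$ is a prime divisor over $X$, of discrepancy $a \ge 0$. Then $0 = \ord_D(f^*\omega) = m(e(a+1)-1)$. Thus $e = 1$ and $a = 0$. As $X$ is terminal, $E$ is a divisor on $X$.
\end{proof}

\begin{lemma}\label{lem32}
Let $(X,f)$ be dense and non-uniruled.
\begin{enumerate}
\item Every finite dimensional $f^*$-stable subspace of $\C(X)$ consists of constants.
\item Suppose that $f$ is \'etale in codimension one. If $D$ is an effective Weil divisor with $f^*D \sim_{\Q} D$, then $\kappa(D) = 0$ and $f^*D = D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $X$ is smooth. If the assertion fails, an eigenvector modulo constants gives a nonconstant $u$ with $f^*u = u+1$ or $f^*u = \alpha u$, where $\alpha \in \C^{\times}$. By \eqref{eq31} there is $0 \ne \omega \in H^0(mK_X)$, and $f^*\omega$ is a multiple of $\omega$. The finite measure $\mu = |\omega|^{2/m}$ then satisfies $f^*\mu = (\deg f)\mu$, so $f_*\mu = \mu$.

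If $f^*u = u+1$, then $u_*\mu$ is a nonzero finite measure on $\C$ invariant under a nontrivial translation. This is absurd.

Suppose that $f^*u = \alpha u$. Choose $C > 0$ such that $(X, C^{-1}({\rm div}_0\, u + {\rm div}_{\infty} u))$ is log canonical. Choose a prime $N > C$ such that $u$ is not an $N$-th power. Let $\rho : X' \to X$ be a morphism from a smooth model of $\C(X)(v)$, where $v^N = u$. The rule $v \mapsto \alpha^{1/N}v$ lifts $f$ to $X'$. Let $E \subset X'$ be a prime divisor, with coefficient $a-1$ in the ramification divisor of $\rho$. Log canonicity gives $|\ord_E u| \le Ca$. Hence $|\ord_E v| < a$, that is, $|\ord_E v| \le a-1$. Therefore $\rho^*\omega$ and $v\rho^*\omega$ are both regular, and $\kappa(X') > 0$. This contradicts \eqref{eq31}.

(2) For sufficiently divisible $l$, an isomorphism $\sO(lf^*D) \simeq \sO(lD)$ makes $f^*$ a linear automorphism of $H^0(lD)$. Let $s_0$ be an eigenvector. The quotients $s/s_0$ form an $f^*$-stable space, so $h^0(lD) = 1$ by (1). Both assertions follow.
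\end{proof}

\begin{definition}
A dense system $(X,f)$ is \emph{clean} if $X$ is $K$-trivial, $f$ is \'etale in codimension one, and no nonzero effective Weil divisor $D$ satisfies $(f^m)^*D \sim_{\Q} D$ for any $m \ge 1$. It is \emph{simple} if in addition some quasi-\'etale cover of $X$ is an irreducible factor. Both properties pass to iterates.
\end{definition}

\begin{proposition}\label{prop31}
Some iterate of a dense non-uniruled system is birationally conjugate to a $\Q$-factorial clean system.
\end{proposition}

\begin{proof}
By \eqref{eq31} and Lemma \ref{lem31}, we may start from a $\Q$-factorial $K$-trivial variety $X$ on which $f$ is \'etale in codimension one. Suppose that $(X,f)$ is not clean. After replacing $f$ by an iterate, Lemma \ref{lem32} gives an effective divisor $D \ne 0$ with $f^*D = D$ and $\kappa(D) = 0$.

Run the minimal model program with scaling for $(X,\epsilon D)$, where $0 < \epsilon \ll 1$. Every divisor that it contracts is a component of $D$. On the output $X'$, the transform of $D$ is effective and semi-ample of Iitaka dimension zero, hence is zero. So exactly the components of $D$ are contracted. The variety $X'$ is $\Q$-factorial and crepant to $X$, hence $K$-trivial.

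As $f^*D = D$, a prime divisor outside $D$ is mapped by $f$ onto a prime divisor outside $D$. So $f$ is still \'etale in codimension one on $X'$. The Picard number has dropped, so this procedure terminates.
\end{proof}

We call the result a \emph{clean model}. If $f$ is birational, it is an isomorphism in codimension one on the terminal model, and it remains so at each step.

\begin{proposition}\label{prop32}
Let $\sF$ be the tangent distribution of a fibration $\pi : X \dashrightarrow B$ of a normal non-uniruled variety. Then $K_{\sF}$ is $\Q$-effective.
\end{proposition}

\begin{proof}
We may choose $B$ smooth, and such that every prime divisor of $X$ either dominates $B$ or maps onto a divisor. Finitely many of the latter divisors have multiplicity $> 1$ over their images. Take a generically finite morphism $B' \to B$ from a smooth variety, whose ramification indices over each of these images are divisible by all these multiplicities. Let $X'$ be a smooth model of the main component of $X \times_B B'$, with morphisms $\rho : X' \to X$ and $\pi' : X' \to B'$. The very general fiber of $\pi'$ is not uniruled. By Theorems \ref{thm21} and \ref{thm23} (1), there is $0 \ne \sigma \in H^0(X', mK_{X'/B'})$ for some $m > 0$.

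Let $D' \subset X'$ be a prime divisor mapping onto a prime divisor $D \subset X$. We claim that, at a general point of $D'$, the morphism $\pi'$ is smooth and the local sections of $\sF$ lift to regular vector fields. If $D$ dominates $B$, this follows from generic smoothness, $\rho$ being \'etale there. Otherwise $D'$ maps onto a divisor of $B'$, with multiplicity one by Abhyankar's lemma, so $\pi'$ is smooth there. In this case the local sections of $\sF$ are tangent to $D$, so they lift.

Thus $\sigma$, regarded as a rational section of $\rho^*\sO_X(mK_{\sF})$, is regular along every such $D'$. Its norm is a nonzero section of $\sO_X(m(\deg \rho)K_{\sF})$.
\end{proof}

\begin{corollary}\label{cor31}
A simple system is primitive.
\end{corollary}

\begin{proof}
Let $\sF$ be the tangent distribution of an invariant fibration. The class $K_{\sF}$ is invariant and $\Q$-effective, so $K_{\sF} \sim_{\Q} 0$ by cleanness. Now pull $\sF$ back to an irreducible factor and apply Theorem \ref{thm24} (2).
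\end{proof}

\section{Product covers with totally primitive factors.}

In this section we construct the cover of Theorem \ref{main1}.

\begin{proposition}\label{prop41}
Let $X$ be $K$-trivial and let $f : X \dashrightarrow X$ be \'etale in codimension one. Then the cover $A \times Y_1 \times \dots \times Y_k \to X$ of Theorem \ref{thm24} {\rm (1)} can be chosen so that an iterate of $f$ lifts to a product $g_0 \times \dots \times g_k$ of maps which are \'etale in codimension one.
\end{proposition}

\begin{proof}
For a normal variety $V$, let $\Pi(V)$ be the fundamental group of its smooth locus. It is finitely generated, and its finite index subgroups correspond to the quasi-\'etale covers of $V$. Let $V[n] \to V$ be the Galois cover given by the intersection of all subgroups of index $\le n$. Every endomorphism of $\Pi(V)$ maps this intersection into itself. A self-map of $V$ which is \'etale in codimension one induces an endomorphism of $\Pi(V)$, up to conjugation. So it lifts to $V[n]$.

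Choose $n$ so that $X' = X[n]$ is a quasi-\'etale cover of a product $Y'_0 \times \dots \times Y'_k$ as in Theorem \ref{thm24} (1), with $Y'_0$ abelian. Let $f'$ be a lift of $f$ to $X'$. The pullbacks of the distributions $\sE_i$ give a second decomposition $T_{X'} = \bigoplus f'^*\sE_i$ into distributions with $\Q$-linearly trivial canonical class. The summand $f'^*\sE_0$ is generated by global vector fields, so it equals $\sE_0$. By Theorem \ref{thm24} (2), each of the other $k$ summands is a nonempty sum of some of $\sE_1, \dots, \sE_k$. Hence $f'$ permutes $\sE_1, \dots, \sE_k$. After passing to an iterate, it preserves each of them.

Let $X' \to B_i \to Y'_i$ be the Stein factorizations. The two maps $X' \to \prod B_i \to \prod Y'_i$ are finite and surjective, hence quasi-\'etale. The general fibers of $X' \to B_i$ are the leaves of $\bigoplus_{j \ne i} \sE_j$, so $f'$ descends to a self-map $h_i$ of $B_i$. The product $h = \prod h_i$ is covered by $f'$. So $h$, and with it each $h_i$, is \'etale in codimension one.

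Let $N$ be the degree of $X' \to \prod B_i$. The normal subgroup $\prod \Pi(B_i[N])$ of $\prod \Pi(B_i)$ is contained in $\Pi(X')$, and $h_*$ maps it into itself. Therefore $\prod B_i[N]$ is a quasi-\'etale cover of $X'$, and $f'$ lifts to a self-map $g$ of it. Now $g$ is a lift of $h$, and so is any product of lifts of the $h_i$. Two lifts differ by a deck transformation of $\prod B_i[N] \to \prod B_i$, which is a product map. Hence $g$ is a product map. Take $A = B_0[N]$ and $Y_i = B_i[N]$.
\end{proof}

\begin{proposition}\label{prop42}
A dense non-uniruled system $(M,f)$ has a cover $(A,g_0) \times \prod_{i=1}^k (Y_i,g_i)$ such that $A$ is an abelian variety, each $(Y_i,g_i)$ is $\Q$-factorial and simple, and every clean cover of $(Y_i,g_i)$ is simple. In particular each $(Y_i,g_i)$ is totally primitive.
\end{proposition}

\begin{proof}
Consider all covers of the form $(A,g_0) \times \prod_{i=1}^k (Y_i,g_i)$ with $A$ abelian and $\dim Y_i > 0$. The system $(M,f)$ itself is one, with $A$ a point. Choose one for which the number $\dim A + k \le \dim M$ is maximal.

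Each factor is dense and non-uniruled. By Proposition \ref{prop31}, we may assume that each $(Y_i,g_i)$ is $\Q$-factorial and clean. A factor $Y_i$ of dimension one is an elliptic curve. We move it into $A$, which does not change $\dim A + k$. So $\dim Y_i \ge 2$ for all $i$.

Let $(Y',g')$ be a clean cover of $(Y_i,g_i)$. Apply Proposition \ref{prop41} to it, and substitute the resulting product for $Y_i$. This increases $\dim A + k$ unless that product is a single irreducible factor. So $(Y',g')$ is simple.

Finally, a clean model of any cover of $(Y_i,g_i)$ is a clean cover, hence primitive by Corollary \ref{cor31}. So the cover itself is primitive.
\end{proof}

\section{Invariant pseudo-effective classes.}

The goal of this section is Proposition \ref{prop52}.

Let $V$ be a normal variety of dimension $N$ and $L$ a big $\Q$-Cartier $\Q$-divisor. We write $|L|_{\Q}$ for the set of effective $\Q$-divisors $\Q$-linearly equivalent to $L$, and $w(L)$ for the supremum of their multiplicities at a very general point. Counting conditions gives $w(L)^N \ge \vol(L)$.

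The next lemma rests on the differentiation argument of Ein, K\"uchle and Lazarsfeld \cite{EKL95}. It is known that a gap in the local positivity of $L$ produces a fibration; see \cite{HK03}, \cite{AI20}. What we need in addition is that this fibration is invariant.

\begin{lemma}\label{lem51}
Let $c$ be a positive integer and $t > 0$, and suppose that $w(L) > (2c)^Nt$. Then at least one of the following holds.
\begin{enumerate}
\item For every $0 < t' < t$ there are arbitrarily large $k$ such that $kL$ is Cartier and $|kL|$ generates $\lceil kt' \rceil$-jets at a general point. In particular $\vol(L) \ge t^N$.
\item There is a fibration $V \dashrightarrow B$ with $0 < \dim B < N$, invariant under every dominant rational map $g : V \dashrightarrow V$ for which $cL - g^*L$ is $\Q$-effective. Moreover, some member of $|L|_{\Q}$ has multiplicity $> t$ along the fiber through a very general point.
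\end{enumerate}
\end{lemma}

\begin{proof}
For a smooth point $x$ and $s > 0$, let $B_x(s)$ be the intersection of the supports of all $D \in |L|_{\Q}$ with $\mult_x D > s$. It contains $x$ and increases with $s$. For given $k$ and $a$, the sections of $kL$ vanishing to order $\ge a$ at $x$ form a vector bundle when $x$ runs over a dense open set. So there is a closed set ${\mathcal B}(s) \subset V \times V$ whose fiber over a very general point $x$ of the first factor is $B_x(s)$. Let $r(s)$ be the dimension of $B_x(s)$ at $x$, for very general $x$. By assumption $r((2c)^Nt) < N$.

\emph{Suppose that $r(t) = 0$.} We may replace $V$ by a resolution. Fix an ample divisor $H$ and $a > 0$ such that $aL$ is Cartier and $aL - K_V - H$ is linearly equivalent to an effective divisor. Take $x$ very general, in particular outside this divisor. For some $k$, the sections of $kL$ of order $> kt$ at $x$ generate an ideal $\mathfrak a$ having $x$ as an isolated zero. For large $l$, the multiplier ideal ${\mathcal J}(\mathfrak a^l)$ has $x$ as an isolated zero and is contained in $\mathfrak m_x^{\lceil lkt \rceil - N + 1}$. By Nadel vanishing \cite[Section 9.4]{La04}, $K_V + H + lkL$ generates $(\lceil lkt \rceil - N)$-jets at $x$. Hence so does $(lk+a)L$. Letting $l \to \infty$, we get (1).

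\emph{Suppose that $r(t) > 0$.} Then there is $s = (2c)^jt$ with $0 \le j < N$ and
$$0 < r := r(s) = r(2cs) < N.$$
Let $\sW$ be a component of ${\mathcal B}(s)$ of dimension $N+r$ containing the diagonal. The geometric components of its generic fiber over the first factor are Galois conjugate. So, for very general $x$, all components of $\sW_x$ contain $x$. We claim that, for very general $x$, all $s' > 0$ and all $D \in |L|_{\Q}$,
\begin{equation}\label{eq51}
\mult_x D > s+s' \ \Longrightarrow\ \mult_y D > s' \text{ for every } y \in \sW_x \cap V_{\rm reg}.
\end{equation}
Indeed, extend a section defining $kD$ to a local family $\sigma(x,y)$ with at least the same vanishing order along the diagonal. Its derivatives in $x$ of order $\le ks'$ are families of sections of $kL$ of order $> ks$ along the diagonal, so they vanish on $\sW$. Since $\sW$ dominates the second factor, the $x$-directions span its normal space at a general point. So $\sigma$ has order $> ks'$ along $\sW$, which proves \eqref{eq51}.

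Let $(x,y) \in \sW$ be very general, and let $W$ be the component of $\sW_x$ through $y$. By \eqref{eq51} with $s' = cs$,
$$B_y(s) \subset B_y(cs) \subset B_x(2cs).$$
Since $r(2cs) = r$, the variety $W$ is a component of $B_x(2cs)$. So $B_x(2cs) = W$ near $y$. The point $y$ is very general in $V$, so $B_y(s)$ has dimension $r$ at $y$. Hence $B_y(s) = B_y(cs) = W$ near $y$.

Thus, for very general $y \in V$, the sets $B_y(s)$ and $B_y(cs)$ have the same unique component $W_y$ through $y$. Moreover $W_y = W_x$ for very general $y \in W_x$. So the $W_x$ are the fibers of the fibration $x \mapsto [W_x]$, with values in the Chow variety. As $w(L) > 2s$, the last assertion of (2) follows from \eqref{eq51} with $s' = s$.

Finally, suppose that $cL - g^*L \sim_{\Q} E \ge 0$. Let $x \notin E$ be very general. If $D \in |L|_{\Q}$ has multiplicity $> cs$ at $g(x)$, then $c^{-1}(g^*D + E) \in |L|_{\Q}$ has multiplicity $> s$ at $x$. So $g^*D$ contains $W_x$. It follows that $g(W_x) \subset B_{g(x)}(cs)$, and therefore $g(W_x) \subset W_{g(x)}$. The fibration is $g$-invariant.
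\end{proof}

\begin{proposition}\label{prop52}
Let $(Y,f)$ be a $\Q$-factorial simple system and $S$ a pseudo-effective $\Q$-divisor with $f^*S \sim_{\Q} S$. Then $S \sim_{\Q} 0$.
\end{proposition}

\begin{proof}
We may assume that $S$ is Cartier and $f^*S \sim S$. Suppose that $S \not\sim_{\Q} 0$. By cleanness $S$ is not $\Q$-effective, so it is not big. Put $n = \dim Y$. Fix an ample divisor $H$ and an integer $c \ge 2$ such that $cH - f^*H$ is ample.

\emph{Step 1. The choice of $L$.} Consider $L = qS + \delta H$, where $q$ is a positive integer and $\delta \in \Q_{>0}$. The divisor
$$cL - f^*L \sim_{\Q} (c-1)qS + \delta(cH - f^*H)$$
is big. As $f$ is primitive, Lemma \ref{lem51} gives $w(L) \le (2c)^n \vol(L)^{1/n}$. The constant here does not depend on $q$ or $\delta$.

Fix $\eta > 0$ with $(2c)^n(2\eta)^{1/n} < 1/4$. Since $S$ is not big, for every $q$ we can choose $\delta$ with $\eta < \vol(L) < 2\eta$. Then
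\begin{equation}\label{eq52}
w(L) < 1/4.
\end{equation}

Let $Z$ and $P$ be as in Set-up \ref{set21}. There is a divisor $H_0$ with $H^0(jS + H_0) \ne 0$ for all $j \ge 0$, by \cite[V.1.4]{Na04} applied on a resolution. So $h^0(kL+jS) \ge h^0(kL-H_0)$ for all $j \ge 0$, and \eqref{eq21} gives $\vol(P) \ge q\eta^2$. We fix $q$ so large that
$$w(P) > (2c)^{2n+1}(n+3).$$

\emph{Step 2. An invariant fibration of $Z$.} Apply Lemma \ref{lem51} to $(Z,P)$ with $t = n+3$. In case (1), we apply Theorem \ref{thm25} on a resolution of $Y$ and push the resulting divisor forward. As $K_Y \sim_{\Q} 0$, we get $w(2L+qS) \ge 1$. But $w(2L+qS) \le w(3L) < 1$ by \eqref{eq52}. So case (2) holds. Let $\sG$ be the tangent distribution of the fibration obtained, and $F$ a very general fiber.

The group $\C^{\times}$ acts on $Z$ by scaling one summand, and it preserves the class $P$. An isomorphism $\sO(f^*S) \simeq \sO(S)$ lifts $f \times {\rm id}$ and ${\rm id} \times f$ to self-maps $\varphi_1$ and $\varphi_2$ of $Z$. They commute with $\C^{\times}$ and preserve $\xi$. We have
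$$cP - \varphi_1^*P \sim_{\Q} p^*(cL - f^*L)^{(1)} + (c-1)\bigl(p^*(L+qS)^{(2)} + q(\xi - p^*S^{(2)})\bigr).$$
Each term is $\Q$-effective, and the same holds for $\varphi_2$. So the fibration is invariant under $\C^{\times}$, $\varphi_1$ and $\varphi_2$.

\emph{Step 3. The fibers of $p$ are not tangent to $\sG$.} Suppose that they are. By Lemma \ref{lem51} (2), some nonzero section of some $kP$ has multiplicity $> k(n+3)$ along the fiber of $p$ over a very general point $(x,y)$. Then each of its components in \eqref{eq21} has order $> k(n+3)$ at $(x,y)$.

On the other hand, $2kL - (kL+jS)$ is big for $0 \le j \le kq$. So a nonzero section of $kL+jS$ has order $\le 2k\,w(L)$ at $x$ and at $y$. Using bases adapted to the vanishing filtrations, we see that a nonzero element of a summand of \eqref{eq21} has order $\le 4k\,w(L) < k$ at $(x,y)$. This is a contradiction.

\emph{Step 4. Projection to $Y \times Y$.} By Step 3 and $\C^{\times}$-invariance, $\sG$ projects isomorphically, at a general point, onto a nonzero distribution $\sF$ on $Y \times Y$. The general leaves of $\sF$ are the varieties $p(F)$. So $\sF$ is the tangent distribution of a fibration, possibly onto a point. It is invariant under $f \times f$.

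By Proposition \ref{prop32}, the two components of $K_{\sF}$ in ${\rm Cl}(Y) \oplus {\rm Cl}(Y)$ are $\Q$-effective. They are $f$-invariant, so $K_{\sF} \sim_{\Q} 0$ by cleanness. By Theorem \ref{thm24} (2), applied to the square of an irreducible factor covering $Y$, the distribution $\sF$ contains ${\rm pr}_1^*T_Y$ or ${\rm pr}_2^*T_Y$. By symmetry we may assume the former.

\emph{Step 5. Conclusion.} Let $Y \times \{y\}$ be a very general slice contained in $p(F)$, and let $Z_y$ be its preimage in $Z$. Then $F \cap Z_y$ dominates $Y$. By Step 3, the stabilizer of $F$ in $\C^{\times}$ is finite, say of order $j$. The regular locus of $\sG$ is $\C^{\times}$-invariant, and only one leaf passes through each of its points. So, for a general point $z$ of $F$, we have $\lambda z \in F$ if and only if $\lambda F = F$.

Therefore, over a dense open subset of $Y$, the set $F \cap Z_y$ is given by an equation $u^j = \phi$. Here $u$ is the fiber coordinate and $\phi$ is a nonzero rational section of $\sO_Y(\pm jS)$. The map $\varphi_1$ preserves $Z_y$. It sends $F$ into another fiber, which must be $\lambda F$ for some $\lambda \in \C^{\times}$, because these translates sweep out a dense open subset of $Z_y$. Hence $f^*\phi$ is a constant multiple of $\phi$.

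Write ${\rm div}\,\phi = D_+ - D_-$, with $D_{\pm}$ effective and without common components. As $f$ maps each prime divisor onto a prime divisor, $f^*D_+$ and $f^*D_-$ have no common component either. So $f^*D_{\pm} = D_{\pm}$, and $D_{\pm} = 0$ by cleanness. Thus $jS \sim 0$, contrary to our assumption.
\end{proof}

\section{Invariant distributions and uniqueness of the factors.}

In this section we finish the proof of Theorem \ref{main1}. The idea that a distribution with trivial canonical class on a non-uniruled variety is a direct summand of the tangent sheaf is taken from \cite{LPT18} and \cite{Dr18}.

\begin{proposition}\label{prop61}
Let $(X,g) = (A,g_0) \times \prod_{i=1}^k (Y_i,g_i)$, where $(A,g_0)$ is a dense system on an abelian variety, possibly a point, and each $(Y_i,g_i)$ is $\Q$-factorial and simple. Then the invariant distributions of $g^m$ are those listed in Theorem \ref{main1} {\rm (3)}.
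\end{proposition}

\begin{proof}
The listed distributions are invariant. Conversely, let $\sD$ be $g^m$-invariant. Write $K_{\sD} \sim \sum_{i=0}^k {\rm pr}_i^*S_i$. Then $(g_i^m)^*S_i \sim S_i$ for each $i$.

By Theorem \ref{thm23} (2), applied on a resolution, $K_{\sD}$ is pseudo-effective. Hence so is each $S_i$. Proposition \ref{prop52} gives $S_i \sim_{\Q} 0$ for $i \ge 1$.

On a general slice $A \times \{y\}$, the sheaf $\sD$ is a subsheaf of a trivial bundle. So $S_0$ may be taken effective, and $\kappa(S_0) = 0$ by Lemma \ref{lem32}. On an abelian variety, this forces $S_0 = 0$.

Thus $K_{\sD} \sim_{\Q} 0$. Theorem \ref{thm24} (2), applied on the product of $A$ and irreducible factors covering the $Y_i$, shows that $\sD$ has the stated form. Its invariance means that $V$ is stable under the differential of $g_0^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take the cover of Proposition \ref{prop42}. It satisfies (1), since a rational self-map of an abelian variety is affine. It satisfies (3) by Proposition \ref{prop61}. A clean model of any cover of $(Y_i,g_i)$ is $\Q$-factorial and simple. So Proposition \ref{prop61}, with a single factor, gives (2).

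Let $X' = A' \times \prod_j Y'_j$ be a second cover with properties (1)--(3). Suitable iterates of the two maps act on the finite set of dominant components of $X \times_M X'$. A periodic component is a common cover, and we may apply the existence part to it. So it suffices to treat the case where $X'$ is a cover of $X$.

By (3), the base of the Stein factorization of $X' \dashrightarrow Y_i$ is birational to the product of a quotient of $A'$ and some of the $Y'_j$. This base is a cover of $(Y_i,g_i)$. It is not an abelian variety, because an eigenline of the differential would contradict (2). Being primitive, it is a single factor $Y'_{j(i)}$. The map $i \mapsto j(i)$ is injective because $X' \dashrightarrow X$ is dominant.

The map $X' \dashrightarrow A$ factors through $A'$, since the $Y'_j$ have irregularity zero. As $X' \dashrightarrow X$ is generically finite, every $j$ is of the form $j(i)$, and $A' \to A$ is finite. This proves the uniqueness.
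\end{proof}

\section{Calabi--Yau varieties with dense orbits and primitive birational automorphisms.}

In this section we prove Theorems \ref{main2} and \ref{main3}. On a minimal Calabi--Yau variety, and on its clean models, numerical and $\Q$-linear equivalence of $\Q$-divisors coincide, because the irregularity is zero.

\begin{proposition}\label{prop71}
Let $M$ be a minimal Calabi--Yau variety and let $f \in \Bir(M)$ be dense. Let $M \dashrightarrow X$ be the contraction to a clean model constructed in Proposition \ref{prop31}. Then every pseudo-effective class $S \in N^1(M)_{\Q}$ fixed by $f^*$ is a linear combination of the contracted divisors.
\end{proposition}

\begin{proof}
Let $S_X$ be the pushforward of $S$. We must show that $S_X \sim_{\Q} 0$. Let $A \times \prod Y_i \to X$ and $g_i$ be as in Proposition \ref{prop41}.

Each $(Y_i,g_i)$ is clean. Otherwise $g_i$ has a periodic prime divisor by Lemma \ref{lem32}, and this yields an $f$-periodic prime divisor $D$ on $X$. As $f$ is an isomorphism in codimension one on $X$, we get $(f^m)^*D = D$ for some $m$, contrary to cleanness. So a small $\Q$-factorialization of $(Y_i,g_i)$ is simple.

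Write the pullback of $S_X$ to the product as $\sum {\rm pr}_i^*S_i$. Each $S_i$ is pseudo-effective and invariant. By Proposition \ref{prop52}, $S_i \sim_{\Q} 0$ for $i \ge 1$. A pseudo-effective $\Q$-divisor on an abelian variety is numerically equivalent to an effective one. Applying this to $S_0$ and pushing forward, we find that $S_X$ is numerically equivalent to an effective $\Q$-divisor. So it is $\Q$-effective, and $S_X \sim_{\Q} 0$ by cleanness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(1) The level sets of a nonconstant invariant function give a nonzero movable class fixed by $f^*$. Conversely, let $f$ be dense and let $S$ be a fixed rational class in the closed movable cone. By Proposition \ref{prop71}, $S$ is represented by a pseudo-effective divisor which is exceptional for a birational contraction. Such a divisor equals the negative part of its Nakayama--Zariski decomposition, whereas a class in the closed movable cone has negative part zero \cite[III.1, III.5]{Na04}. So $S = 0$.

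(2) The sum of the orbit of a periodic hypersurface is a nonzero effective class fixed by $f^*$. Conversely, suppose that $f$ has no periodic hypersurface. Then $f$ is dense, and $(M,f)$ is clean by Lemma \ref{lem32}. Apply Proposition \ref{prop71} with $X = M$.

(3) Here $(M,f)$ is clean and $M$ is an irreducible factor. So $(M,f)$ is simple, and Corollary \ref{cor31} and Proposition \ref{prop61} apply.
\end{proof}

Now let $M \subset (\BP^1)^{n+1}$ be of Wehler type, and let $h_k$ be the pullback of the class of a point from the $k$-th factor. By \cite{CO15}, we have $N^1(M) = \bigoplus \Z h_k$ and
$$\iota_k^*h_j = h_j \quad (j \ne k), \qquad \iota_k^*h_k = -h_k + 2\sum_{j \ne k} h_j.$$
This is the dual of the geometric representation of the universal Coxeter group. Its closed fundamental chamber is the nef cone, spanned by the $h_k$. The stabilizer of a point of this chamber is generated by the $\iota_k$ which fix that point \cite[5.13]{Hu90}.

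\begin{proof}[Proof of Theorem \ref{main3}]
The Stein factorization of a nonconstant invariant function is an invariant fibration, so (1) implies (2). A word in which $\iota_k$ does not occur fixes the $k$-th coordinate function, so (2) implies (3).

Assume (3). By Theorem \ref{main2} (3), or directly by Lemma \ref{lem32} and Corollary \ref{cor31}, it suffices to show that $f^*$ fixes the class of no nonzero effective divisor $D$.

We first move $D$ into the nef cone, as in \cite{CO15}. Write $D \sim \sum a_jh_j$. For $i \ne j$ we have
$$2(a_i + a_j) = D \cdot \prod_{l \ne i,j} h_l \ge 0,$$
so $\sum a_j \ge 0$. If $a_k < 0$, then replacing $D$ by the effective divisor $\iota_k^*D$ changes this sum by $(2n-2)a_k < 0$. After finitely many steps, all $a_j$ are nonnegative.

So, if $f^*D \sim D$, a conjugate of $f$ fixes a nonzero nef class $\sum a_jh_j$. Choose $k$ with $a_k > 0$. Then $\iota_k$ does not fix this class, so that conjugate of $f$ is a word in the $\iota_j$ with $j \ne k$. In a free product, conjugate cyclically reduced words differ by a cyclic permutation. This contradicts (3).
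\end{proof}

\begin{thebibliography}{BDPP13}

\bibitem[AI20]{AI20} F. Ambro, A. Ito, \emph{Successive minima of line bundles}, Adv. Math. 365 (2020).

\bibitem[AC08]{AC08} E. Amerik, F. Campana, \emph{Fibrations m\'eromorphes sur certaines vari\'et\'es \`a fibr\'e canonique trivial}, Pure Appl. Math. Q. 4 (2008).

\bibitem[Bi12]{Bi12} C. Birkar, \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. IH\'ES 115 (2012).

\bibitem[BDPP13]{BDPP13} S. Boucksom, J.-P. Demailly, M. P\u{a}un, T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

\bibitem[CP19]{CP19} F. Campana, M. P\u{a}un, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019).

\bibitem[CF03]{CF03} S. Cantat, C. Favre, \emph{Sym\'etries birationnelles des surfaces feuillet\'ees}, J. Reine Angew. Math. 561 (2003).

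\bibitem[CO15]{CO15} S. Cantat, K. Oguiso, \emph{Birational automorphism groups and the movable cone theorem for Calabi--Yau manifolds of Wehler type via universal Coxeter groups}, Amer. J. Math. 137 (2015).

\bibitem[Dr18]{Dr18} S. Druel, \emph{A decomposition theorem for singular spaces with trivial canonical class of dimension at most five}, Invent. Math. 211 (2018).

\bibitem[EKL95]{EKL95} L. Ein, O. K\"uchle, R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. 42 (1995).

\bibitem[GGK19]{GGK19} D. Greb, H. Guenancia, S. Kebekus, \emph{Klt varieties with trivial canonical class: holonomy, differential forms, and fundamental groups}, Geom. Topol. 23 (2019).

\bibitem[HP19]{HP19} A. H\"oring, T. Peternell, \emph{Algebraic integrability of foliations with numerically trivial canonical bundle}, Invent. Math. 216 (2019).

\bibitem[HJL26]{HJL26} Z. Hu, Y. Ji, K. Liu, \emph{Log abundance via pluricanonical nonvanishing}, arXiv:2612.25116.

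\bibitem[Hu90]{Hu90} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge Univ. Press, 1990.

\bibitem[HK03]{HK03} J.-M. Hwang, J. Keum, \emph{Seshadri-exceptional foliations}, Math. Ann. 325 (2003).

\bibitem[KP24]{KP24} I. Kaur, A. Prendergast-Smith, \emph{Remark on a theorem of Oguiso}, arXiv:2404.01915.

\bibitem[Ka85]{Ka85} Y. Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. 363 (1985).

\bibitem[La04]{La04} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[LB19]{LB19} F. Lo Bianco, \emph{On the primitivity of birational transformations of irreducible symplectic manifolds}, arXiv:1604.05261.

\bibitem[LPT18]{LPT18} F. Loray, J. V. Pereira, F. Touzet, \emph{Singular foliations with trivial canonical class}, Invent. Math. 213 (2018).

\bibitem[Na04]{Na04} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.

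\bibitem[NZ09]{NZ09} N. Nakayama, D.-Q. Zhang, \emph{Building blocks of \'etale endomorphisms of complex projective manifolds}, Proc. Lond. Math. Soc. 99 (2009).

\bibitem[Og16]{Og16} K. Oguiso, \emph{Pisot units, Salem numbers and higher dimensional projective manifolds with primitive automorphisms of positive entropy}, arXiv:1608.03122.

\bibitem[Og18]{Og18} K. Oguiso, \emph{A criterion for the primitivity of a birational automorphism of a Calabi--Yau manifold and an application}, arXiv:1612.09016.

\bibitem[Og26]{Og26} K. Oguiso, \emph{On algebraic dynamics of birational automorphisms of Calabi--Yau manifolds and the universal Coxeter groups}, arXiv:2609.38906.

\bibitem[OA26a]{OA26a} OpenAI, \emph{Log abundance in characteristic zero}, preprint (2026), github.com/openai/math.

\bibitem[OA26b]{OA26b} OpenAI, \emph{Numerical semiampleness of nef adjoint divisors}, preprint (2026), github.com/openai/math.

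\bibitem[Zh09]{Zh09} D.-Q. Zhang, \emph{Dynamics of automorphisms on projective complex manifolds}, J. Differential Geom. 82 (2009).

\end{thebibliography}

\end{document}
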